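\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\title[Schwartzman-Fried-Sullivan Theory without genericity]{Schwartzman-Fried-Sullivan Theory without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\id}{{\rm id}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a link of periodic orbits of an arbitrary smooth flow on a closed $3$-manifold to bound a global surface of section, or a Birkhoff section, in a prescribed homology class. For real-analytic flows the only condition is that all other trajectories wind around the link without bound, in the future and in the past. For smooth flows there is one further obstruction, which is local and of infinite codimension. We also show that a global surface of section need not be a page of an open book transverse to the flow.
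\end{abstract}

\maketitle

\section{Introduction}

In all that follows $X$ is a smooth vector field, with flow $\phi^t$, on a closed connected oriented $3$-manifold $M$. It is completely understood when $\phi^t$ has a closed cross-section in a given cohomology class. Schwartzman~\cite{schwartzman} gave the answer in terms of invariant measures, and Fuller~\cite{fuller} in terms of the growth of an angular function along single trajectories; see also~\cite{sullivan,fried,ghys}. Many flows have no closed cross-section, and since Poincar\'e and Birkhoff~\cite{birkhoff} one allows the section to have periodic orbits as its boundary. Our aim is to give an equally complete answer when this boundary is prescribed.

\begin{definition}\label{def_section}
Let $L$ be a link of periodic orbits. A {\it Birkhoff section} bounded by $L$ is an immersion $\iota:S\to M$ of a compact surface such that
\begin{itemize}
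\item[(i)] $\iota(\partial S)=L$, $\iota^{-1}(L)=\partial S$, and $\iota$ embeds $S\setminus\partial S$ transversely to $X$.
\item[(ii)] Every trajectory in $M\setminus L$ meets $\iota(S)$ at arbitrarily large positive and negative times.
\end{itemize}
It is a {\it global surface of section} if $\iota$ is an embedding. It is {\it dual} to $y\in H^1(M\setminus L;\Z)$ if $y$ counts algebraic intersections of loops with $\iota(S)$, co-oriented by $X$.
\end{definition}

We fix a non-empty link $L$ of periodic orbits, and a class $y\in H^1(M\setminus L;\Z)$ that is non-zero on the meridian of every component. The main example is the class $y^b$ dual to the class $b\in H_2(M,L;\Z)$ of a Seifert surface for $L$. Each component $\gamma\subset L$ has a rotation number $\rho^y(\gamma)$. Each element $\mu$ of the set $\Pp_\phi(M\setminus L)$ of invariant Borel probability measures on $M\setminus L$ has an intersection number $\mu\cdot y$. Both notions are recalled in section~\ref{sec_prelim}. Our starting point is the following result.

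\begin{theorem}[Hryniewicz~{\cite[Theorem~1.3]{hry}}]\label{thm_hry}
Let $y=y^b$, and consider the conditions
\begin{equation}\label{hry_conditions}
\rho^y(\gamma)>0 \ \text{ for all } \gamma\subset L, \qquad \mu\cdot y>0 \ \text{ for all } \mu\in\Pp_\phi(M\setminus L).
\end{equation}
If they hold then $L$ binds an open book whose pages are global surfaces of section representing $b$. Conversely, they hold if $L$ bounds a global surface of section representing $b$ and every component with $\rho^y(\gamma)=0$ is hyperbolic.
\end{theorem}

The conditions~\eqref{hry_conditions} are not necessary in general. To state conditions that are, we need two notions. A {\it half-trajectory} is a set $\phi^{[0,+\infty)}(x)$ or $\phi^{(-\infty,0]}(x)$ with $x\in M\setminus L$. It {\it winds} if its segments $\phi^{[0,T]}(x)$, respectively $\phi^{[-T,0]}(x)$, have intersection numbers with $y$ that are not bounded from above. If $y=y^b$ one may simply count signed intersections with a Seifert surface; the general definition is in~\ref{ssec_blow_up}.

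For a component $\gamma\subset L$, let $f$ be its Poincar\'e map on a small transverse disk centered at $0\in\gamma$. Let $n\geq1$ be the least integer such that $y$ vanishes on some loop near $\gamma$ that goes $n$ times along $\gamma$. If $y=y^b$ then $n=1$.

\begin{definition}
The component $\gamma$ is {\it flat} if $\rho^y(\gamma)=0$ and $f^n-\id$ vanishes to infinite order at $0$. A {\it free arc} for a flat component is a smoothly embedded compact arc $c$ in the disk, with an end point at $0$, such that $f^n(c)\cap c=\{0\}$.
\end{definition}

\begin{theorem}\label{thm_main}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $L$ bounds a Birkhoff section dual to $y$.
\item[(ii)] Every half-trajectory winds, and every flat component of $L$ has a free arc.
\item[(iii)] The following hold:
\begin{itemize}
\item[(a)] Every half-trajectory contained in a sufficiently small neighborhood of $L$ winds, and every flat component of $L$ has a free arc.
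\item[(b)] $\mu\cdot y>0$ for every non-zero invariant Radon measure $\mu$ on $M\setminus L$.
\end{itemize}
\end{itemize}
If $y=y^b$ then they hold if, and only if, $L$ bounds a connected global surface of section representing $b$.
\end{theorem}

Condition (a) depends only on the germ of the flow along $L$. When it holds, $\mu\cdot y\in(-\infty,+\infty]$ is well defined also for measures of infinite mass; see~\ref{ssec_int_numbers}. Flatness is a phenomenon of infinite codimension, and in its absence Fuller's criterion carries over to sections with boundary.

\begin{corollary}\label{cor_analytic}
Suppose that $M$ and $X$ are real-analytic, or that no component of $L$ is flat. Then $L$ bounds a Birkhoff section dual to $y$ if, and only if, every half-trajectory winds.
\end{corollary}

We also find out when the conditions~\eqref{hry_conditions} are necessary.

\begin{theorem}\label{thm_compare}
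The following hold.
\begin{itemize}
\item[(1)] If $L$ bounds a Birkhoff section dual to $y$ then $\rho^y(\gamma)\geq0$ for every component $\gamma$, and equality is possible only if $Df^n(0)$ is unipotent.
\item[(2)] If every component with $\rho^y(\gamma)=0$ is Lyapunov stable in forward or in backward time, then it suffices to check (b) in Theorem~\ref{thm_main} on $\Pp_\phi(M\setminus L)$.
\end{itemize}
In particular, (i) in Theorem~\ref{thm_main} is equivalent to~\eqref{hry_conditions} unless some component has $\rho^y(\gamma)=0$ and $Df^n(0)$ unipotent.
\end{theorem}

One might hope that free arcs are superfluous, and that a link bounding a global surface of section always binds an open book as in Theorem~\ref{thm_hry}. Both statements are false.

\begin{theorem}\label{thm_examples}
Let $S^2=\C\cup\{\infty\}$, $M=\R/\Z\times S^2$ and $L=\R/\Z\times\{0,\infty\}$. Let $y$ be dual to the annulus $\Sigma=\R/\Z\times[0,\infty]$.
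\begin{itemize}
\item[(1)] There are smooth vector fields $X_0,X_1$ that agree to infinite order along $L$, and whose flows are conjugate by a homeomorphism of $M$ restricting to a diffeomorphism of $M\setminus L$ that preserves $y$, with the following properties. All half-trajectories of both flows wind, $\Sigma$ is a global surface of section for $X_0$, and $L$ bounds no Birkhoff section for $X_1$ dual to $y$.
\item[(2)] There is a real-analytic vector field for which $\Sigma$ is a global surface of section, but $L$ binds no open book whose pages are global surfaces of section dual to $y$.
\end{itemize}
\end{theorem}

By (1), the topological dynamics and the Taylor series along $L$ do not together decide whether a section exists. The links that do bind such an open book are characterized in Remark~\ref{rmk_open_book}.

The closest earlier results are Theorem~\ref{thm_hry}, Fried's criterion in terms of homology directions~\cite[section~5]{fried}, and the version of the sufficient conditions~\eqref{hry_conditions} for Birkhoff sections due to Colin, Dehornoy, Hryniewicz and Rechtman~\cite[Theorem~A.1]{CDHR}. They all produce sections that remain cross-sections after $L$ is blown up, called $\partial$-strong in~\cite{FH,CDHR}. This forces $\rho^y(\gamma)>0$, so the sections with $\rho^y(\gamma)=0$ found here are out of their reach. In another direction, Marty~\cite{marty1,marty2} classified the compact surfaces that are everywhere transverse to a flow but need not meet all trajectories.

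Our proof uses the blow-up from~\cite{fried,hry}, the averaging of an angular function along the flow as in~\cite{schwartzman,fuller}, and an observation of Birkhoff (Lemma~\ref{lemma_birkhoff}). To these we add two steps. The first is the construction of a transverse annulus at a degenerate boundary orbit. The second is a time change, singular along $L$, after which averaging moves nothing near $L$. We do not know whether probability measures suffice in (b) for {\it every} flow; Theorem~\ref{thm_compare}~(2) is what we prove in that direction.

\section{Winding, rotation numbers and intersection numbers}\label{sec_prelim}

\subsection{Blowing up and winding}\label{ssec_blow_up}

Choose disjoint tubular neighborhoods of the components $\gamma\subset L$, with coordinates $(t,z)\in\R/\Z\times\D$ in which $\gamma=\{z=0\}$ and $dt(X)>0$. None of our assertions is affected if $X$ is multiplied by a positive smooth function on $M$ and the invariant measures are divided by it. So we assume that $dt(X)=1$ on these neighborhoods.

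Write $z=re^{i\theta}$. Adding the tori $\{r=0\}$ to $M\setminus L$ gives a compact manifold with boundary $D_L$, whose smooth structure does not depend on the tubular coordinates. The vector field $X$ extends smoothly to $D_L$ and is tangent to the boundary, where it generates the action of the linearized flow on transverse rays~\cite[section~3.1]{hry}.

Near $\gamma$ the class $y$ is represented by $p\,dt+q\,d\theta/2\pi$, with $p,q\in\Z$ and $q\neq0$. Replacing $z$ by $\bar z$ if necessary we get $q>0$. Let $m=\gcd(p,q)$. Then $q=mn$ and $p=mk$, where $n$ is the integer from the introduction and $\gcd(k,n)=1$. Set
\[
h=kt+\frac{n\theta}{2\pi}.
\]
Fix a smooth map $\pi_\beta:D_L\to\R/\Z$ that represents $y$ and equals $mh$ modulo $\Z$ on each tubular neighborhood. Let $\beta=d\pi_\beta$.

\begin{definition}
A half-trajectory {\it winds} if the integrals of $\beta$ over its segments $\phi^{[0,T]}(x)$, respectively $\phi^{[-T,0]}(x)$, are not bounded from above. All segments are oriented by the flow.
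\end{definition}

This notion is unchanged if one adds to $\beta$ the differential of a bounded function. In particular any smooth closed form on $D_L$ representing $y$ may be used.

\subsection{Rotation numbers}\label{ssec_rot_numbers}

Fix $\gamma$ and let $U_\epsilon=\{r\leq\epsilon\}\subset D_L$. Its universal covering is $\tilde U_\epsilon=\R\times[0,\epsilon]\times\R$, with coordinates $(t,r,\theta)$, and there $h$ is a real-valued function. Deck transformations change $h$ by integers, and all integers occur. Those that preserve $h$ are the powers of
\[
\sigma(t,r,\theta)=(t+n,r,\theta-2\pi k).
\]
The map $F=\sigma^{-1}\circ\phi^n$ is defined near $r=0$ on the strip $\{t=0\}$, and it lifts $f^n$. Its restriction $F_0:\R\to\R$ to $\{r=0\}$ lifts the action of $Df^n(0)$ on rays. The {\it rotation number} is
\begin{equation}\label{def_rho}
\rho^y(\gamma)=\frac{m}{2\pi}\lim_{T\to+\infty}\frac{h\circ\phi^T-h}{T}\qquad\text{on }\{r=0\}.
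\end{equation}
By Poincar\'e's theory of circle maps the limit exists, is uniform and is constant. It is a positive multiple of the translation number of $F_0$, so $\rho^y(\gamma)=0$ if, and only if, $F_0$ has a fixed point.

Suppose that $\rho^y(\gamma)\neq0$. For $T$ large, and then $\epsilon$ small, consider on $\tilde U_\epsilon$ the function
\begin{equation}\label{def_H}
H=\frac1T\int_0^T h\circ\phi^s\,ds .
\end{equation}
The difference $H-h$ descends to $U_\epsilon$, and $XH=(h\circ\phi^T-h)/T$ has the sign of $\rho^y(\gamma)$ on all of $U_\epsilon$. Moreover $\partial_\theta H>0$ on $U_\epsilon$, because on $\{r=0\}$ the flow maps lines $\{t={\rm const}\}$ to such lines by increasing diffeomorphisms. In particular, if $\rho^y(\gamma)>0$ then every half-trajectory contained in $U_\epsilon$ winds.

\subsection{Intersection numbers}\label{ssec_int_numbers}

For $\mu\in\Pp_\phi(M\setminus L)$ the intersection number is $\mu\cdot y=\int\beta(X)\,d\mu$; see~\cite[section~2.1]{hry}. We now extend it to infinite measures.

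\begin{definition}
A $1$-form $\eta$ on $M\setminus L$ is {\it adapted} if $\eta(X)>0$ near $L$ and $\eta=\beta+du$ for some bounded smooth function $u$ on $M\setminus L$.
\end{definition}

Proposition~\ref{prop_local} will show that adapted forms exist under (a). For the rest of this subsection we assume that all half-trajectories contained in some neighborhood of $L$ wind, and that $\eta$ is adapted. Let $V$ be a compact neighborhood of $L$, inside the previous one, with $\eta(X)>0$ on $V\setminus L$. Choose a smooth $w:M\setminus L\to(0,+\infty)$ equal to $\eta(X)$ on $V\setminus L$, and set
\begin{equation}\label{def_Y}
Y=X/w,\qquad g=\eta(Y).
\end{equation}
The point of this time change is that $g-1$ has compact support in $M\setminus L$.

\begin{lemma}
The flow $\psi^s$ of $Y$ is complete. A Radon measure $\mu$ on $M\setminus L$ is $\phi^t$-invariant if, and only if, $w\mu$ is $\psi^s$-invariant.
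\end{lemma}

\begin{proof}
We must show that $\int w\circ\phi^t\,dt=+\infty$ along every half-trajectory. If it eventually stays in $V$ then it winds, and this integral is eventually that of $\eta$. Otherwise it returns at arbitrarily large times to the compact set $\overline{M\setminus V}$, and each return contributes a definite amount. For the second claim, both properties say that $\int Xv\,d\mu=0$ for all $v\in C^\infty_c(M\setminus L)$.
\end{proof}

\begin{lemma}\label{lemma_int_number}
For an invariant Radon measure $\mu$ on $M\setminus L$, the number
\[
\mu\cdot y:=\int\eta(X)\,d\mu\in(-\infty,+\infty]
\]
does not depend on the adapted form $\eta$. It equals $\int\beta(X)\,d\mu$ if $\mu$ is finite.
\end{lemma}

\begin{proof}
The integral makes sense because $\eta(X)>0$ outside a compact set. Let $\eta'=\eta+du$ be adapted, with $u$ bounded. By symmetry we may assume that $\int\eta(X)\,d\mu<\infty$. Then $\nu=w\mu$ is finite, and $Yu=\eta'(Y)-g$ is bounded from below. Tonelli's theorem gives
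\[
\int Xu\,d\mu=\int Yu\,d\nu=\int\!\!\int_0^1(Yu)\circ\psi^s\,ds\,d\nu=\int(u\circ\psi^1-u)\,d\nu=0 .
\]
If $\mu$ is finite, the same computation applies to $\phi^t$, $\mu$ and a primitive of $\eta-\beta$, since $\beta(X)$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}

In~\ref{ssec_collars} and~\ref{ssec_arcs} we fix a component $\gamma$ and use the notation of~\ref{ssec_rot_numbers}. The number $\epsilon$ is decreased whenever necessary.

\subsection{Collars}\label{ssec_collars}

\begin{definition}
A {\it collar} is the projection $A\subset U_\epsilon$ of the graph $\tilde A=\{\theta=\vartheta(t,r)\}$ of a smooth function $\vartheta:\R\times[0,\epsilon]\to\R$ such that
\begin{itemize}
\item[(i)] $\sigma(\tilde A)=\tilde A$, and $\tilde A$ is disjoint from its image under every deck transformation that is not a power of $\sigma$.
\item[(ii)] $X(\theta-\vartheta)\neq0$ on $\tilde A\cap\{r>0\}$.
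\end{itemize}
The collar is {\it positive} or {\it negative} according to the sign in (ii).
\end{definition}

No transversality is required at $r=0$. In $M$ a collar becomes the immersed annulus $(t,r)\mapsto(t,re^{i\vartheta(t,r)})$, $t\in\R/n\Z$. It is embedded away from $\gamma$, and everywhere if $n=1$.

Let $\tilde A_j$ be the image of $\tilde A$ under a deck transformation that raises $h$ by $j\in\Z$. These graphs are pairwise disjoint. Since $\tilde A/\sigma$ is compact, $h-j$ is bounded on $\tilde A_j$ uniformly in $j$. The deck transformations preserve the vertical order of graphs, so $\tilde A_{j+1}$ lies above $\tilde A_j$, and $h-j$ is uniformly bounded on the region between them. A trajectory in $\{r>0\}$ crosses these graphs only upwards if $A$ is positive, and only downwards if $A$ is negative. Hence there is a constant $C$ such that, for a collar of sign $\pm$,
\begin{equation}\label{counting}
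\left|\int_\alpha dh\ \mp\ \#(\alpha\cap A)\right|\leq C
\end{equation}
for every trajectory segment $\alpha$ in $U_\epsilon\cap\{r>0\}$. Here $\#$ counts hitting times.

By an {\it arc} in the strip $\{t=0\}$ we mean the graph $c=\{\theta=\vartheta_0(r)\}$ of a smooth function on some interval $[0,\epsilon]$. Up to shortening, these are exactly the lifts of the smoothly embedded arcs in the disk that start at $0$. Indeed such an arc has the form $s\mapsto s\,e(s)$ with $e$ smooth and non-zero. Near $r=0$ the map $F$ sends arcs to arcs and preserves their upper sides. We say that $F$ {\it raises} ({\it lowers}) $c$ if $F(c)$ lies strictly above (below) $c$ for all small $r>0$.

\begin{lemma}\label{lemma_collar}
If $\rho^y(\gamma)\neq0$ then there is a collar with the sign of $\rho^y(\gamma)$. If $\rho^y(\gamma)=0$ and $F$ raises (lowers) some arc, then there is a positive (negative) collar.
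\end{lemma}

\begin{proof}
If $\rho^y(\gamma)\neq0$ take $\tilde A=H^{-1}(0)$, with $H$ as in~\eqref{def_H}. Assume now that $\rho^y(\gamma)=0$ and that $F$ raises $c=\{\theta=\vartheta_0(r)\}$. The other case is symmetric.

We use the flow-box coordinates $(s,r,\theta)\mapsto\phi^s(0,r,\theta)$, for $s$ bounded and $r$ small. In them $X=\partial_s$ and $\sigma(s,\zeta)=(s+n,F^{-1}(\zeta))$. Near $r=0$ this change of coordinates sends graphs to graphs and preserves their upper sides. Write $F^{-1}(c)=\{\theta=\vartheta_1(r)\}$, so that $\vartheta_1<\vartheta_0$ for $r>0$. Put
\[
v(s,r)=\vartheta_0(r)+\frac sn\bigl(\vartheta_1(r)-\vartheta_0(r)\bigr),\qquad s\in[0,n].
\]
Extend $v$ to $s\in[-n,0]$ by applying $\sigma^{-1}$ to its graph. Then $v$ is continuous, it is smooth on each of the two closed pieces, and on each of them $\partial_sv<0$ for $r>0$.

To remove the corner at $s=0$, choose a smooth function $a$ with $0\leq a'\leq1$, $a(s)=0$ for $s\leq-1/4$ and $a(s)=s$ for $s\geq1/4$. Then $s-a(s)\leq0\leq a(s)$, so
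\[
\hat v(s,r)=v(a(s),r)+v(s-a(s),r)-v(0,r)
\]
is smooth, up to and including $r=0$. It equals $v$ for $|s|\geq1/4$. For $r>0$ the derivative $\partial_s\hat v$ is a convex combination of two negative numbers. The $\sigma$-translates of the graph of $\hat v$ over $[-n/2,n/2]$ therefore fit together into a smooth $\sigma$-invariant graph $\tilde A$, which $X$ crosses upwards where $r>0$.

It remains to check that $\tilde A$ is disjoint from its other translates. If $F_0$ fixes $\vartheta_0(0)$ let $J=\{\vartheta_0(0)\}$. Otherwise let $J$ be the component of $\R\setminus{\rm Fix}(F_0)$ containing $\vartheta_0(0)$. In both cases $J$ is a bounded $F_0$-invariant interval. The monotone function $s\mapsto\hat v(s,0)$ lies in $J$ at $s=\pm n/2$, hence also in between. So $\tilde A\cap\{r=0\}$ is contained in the union $\mathcal J$ of the trajectories through $J$. The set $\mathcal J$ is $\sigma$-invariant and $h$ is bounded on it.

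A deck transformation acts on the space $\R$ of trajectories in $\{r=0\}$ by a homeomorphism commuting with $F_0$. Hence it either preserves $\mathcal J$ or maps it off itself. If it preserves $\mathcal J$ then it cannot shift $h$, so it is a power of $\sigma$. This proves the disjointness at $r=0$. By compactness of $\tilde A/\sigma$ it persists for $r\leq\epsilon$.
\end{proof}

\subsection{Finding arcs}\label{ssec_arcs}

\begin{lemma}\label{lemma_arcs}
Suppose that $\rho^y(\gamma)=0$.
\begin{itemize}
\item[(1)] If $\gamma$ is not flat then $F$ raises or lowers some arc.
\item[(2)] If $\gamma$ is flat then $F$ raises or lowers some arc if, and only if, $\gamma$ has a free arc.
\item[(3)] If $Df^n(0)$ is not unipotent then $F$ lowers some arc.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $F_0\neq\id$, take any arc whose end point is not fixed. Otherwise write $F(r,\theta)=(r+P,\theta+Q)$, where $P$ and $Q$ are $2\pi$-periodic in $\theta$ and vanish on $\{r=0\}$. They do not both vanish to infinite order there, since $\gamma$ is not flat. If $Q=r^ja(\theta)+O(r^{j+1})$ with $a(\theta_*)\neq0$, take the arc $\theta=\theta_*$. If $Q$ vanishes to infinite order then $P=r^ja(\theta)+O(r^{j+1})$ with $a(\theta_*)\neq0$ for some $j$ and $\theta_*$. In this case take the arc $\theta=\theta_*+r$. The image of its point with parameter $r$ lies above it by $Q-P=-a(\theta_*)r^j+O(r^{j+1})$.

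(2) Here $F_0$ lifts the identity and has a fixed point, so $F_0=\id$. Thus $F(c)$ and $c$ have the same end point, and for small $r$ their angles differ by less than $2\pi$. For a short arc $c$, the projections of $F(c)$ and $c$ to the disk therefore meet away from $0$ exactly when $F(c)$ and $c$ meet in $\{r>0\}$.

(3) A fixed point $\theta_*$ of $F_0$ is an eigendirection of $Df^n(0)$ with eigenvalue $\lambda_1>0$. The other eigenvalue $\lambda_2$ is positive since $f$ preserves orientation. In the coordinates $(r,\theta)$,
\[
DF(0,\theta_*)=\begin{pmatrix}\lambda_1&0\\ e&\lambda_2/\lambda_1\end{pmatrix}
\]
for some $e\in\R$. If $\lambda_1\neq\lambda_2$ then $F_0(\theta)<\theta$ for some $\theta$ near $\theta_*$, and any arc ending at such a point is lowered. If $\lambda_1=\lambda_2\neq1$, the arc $\theta=\theta_*+Kr$ is mapped to an arc with the same end point and with initial slope $(e+K)/\lambda_1$. This is less than $K$ for a suitable $K\in\R$.
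\end{proof}

The next lemma goes back to Birkhoff~\cite{birkhoff_acta}.

\begin{lemma}\label{lemma_birkhoff}
For every small $\epsilon$ the set $U_\epsilon\cap\{r>0\}$ contains a half-trajectory.
\end{lemma}

\begin{proof}
Suppose not. By compactness there is $T_0$ such that every point of $\{r=\epsilon\}$ leaves $U_\epsilon$ within backward time $T_0$. A point with very small $r>0$ stays in $\{r<\epsilon\}$ for forward time $T_0$, and later reaches $\{r=\epsilon\}$ for a first time. The point of arrival contradicts the choice of $T_0$.
\end{proof}

\begin{corollary}\label{cor_positive}
If (a) holds then every component $\gamma$ has a positive collar. Moreover $\rho^y(\gamma)\geq0$, with equality only if $Df^n(0)$ is unipotent.
\end{corollary}

\begin{proof}
By~\eqref{counting}, no half-trajectory contained in the tube of a negative collar winds. So (a) and Lemma~\ref{lemma_birkhoff} exclude negative collars. All claims now follow from Lemmas~\ref{lemma_collar} and~\ref{lemma_arcs}.
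\end{proof}

\subsection{A fibration near the link}

\begin{proposition}\label{prop_local}
If (a) holds then there is a smooth map $\pi_0:M\setminus L\to\R/\Z$ with the following properties. The form $d\pi_0$ is adapted. Near each component $\gamma$, the set $\pi_0^{-1}(0)$ is the disjoint union of the annuli $\phi^{i\delta}(A)\cap\{r>0\}$, $0\leq i<m$, for some positive collar $A$ and some $\delta>0$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and a positive collar $A\subset U_\epsilon$, with $\epsilon$ so small that all half-trajectories in $U_\epsilon$ wind. We claim that there is $\epsilon'>0$ such that every half-trajectory starting in $\{0<r<\epsilon'\}$ meets $A$ at a non-zero time before it reaches $\{r=\epsilon\}$.

If it never reaches $\{r=\epsilon\}$, this follows from~\eqref{counting}. For the other case, note that for each $x\in\{r=\epsilon\}$ there is $T>0$ such that
\[
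\phi^T(x)\notin U_\epsilon\qquad\text{or}\qquad\int_{\phi^{[0,T]}(x)}\beta>m(C+3).
\]
Both conditions are open in $x$, so $T$ can be taken below a constant $T_0$. The same holds in backward time. Choose $\epsilon'$ so that no segment of duration at most $T_0$ joins $\{r<\epsilon'\}$ to $\{r=\epsilon\}$. By~\eqref{counting}, every segment in $U_\epsilon$ that joins these two sets meets $A$ at least three times. The claim follows.

Consequently every point $x'$ of the covering with $0<r<\epsilon'$ can be written uniquely as $x'=\phi^s(x)$ with $0\leq s<\tau$, where $\phi^{[0,\tau]}(x)\subset\{r<\epsilon\}$ is a segment running from some $\tilde A_j$ to $\tilde A_{j+1}$. By transversality, $s$ and $\tau$ are smooth functions of $x'$ away from the $\tilde A_j$. Consecutive graphs are a positive distance apart and $X$ is bounded on $U_\epsilon$. So there is $\delta>0$ such that always $\tau>m\delta$.

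Using a partition of unity in the variable $\tau$, choose a smooth function $\kappa(s,\tau)$ on $\{0\leq s\leq\tau,\ \tau>m\delta\}$ with $\partial_s\kappa>0$ and
\[
\kappa=\frac s\delta\ \text{ for }s\leq\Bigl(m-\frac34\Bigr)\delta,\qquad \kappa=m+\frac{s-\tau}{\delta}\ \text{ for }s\geq\tau-\frac\delta4 .
\]
Define $G(x')=mj+\kappa(s,\tau)$. Near $\tilde A_j$ this is $mj$ plus $1/\delta$ times the signed flow time from $\tilde A_j$, so $G$ is smooth. It satisfies $XG>0$, and it takes integer values exactly on the surfaces $\phi^{i\delta}(\tilde A_j)$ with $0\leq i<m$. The function $G-mh$ is invariant under deck transformations. It is bounded, because $h-j$ is uniformly bounded between $\tilde A_j$ and $\tilde A_{j+1}$.

Let $\chi$ be a cut-off function supported in $\{r<\epsilon'\}$ and equal to $1$ near $r=0$. We obtain $\pi_0$ by adding $\chi\cdot(G-mh)$ to $\pi_\beta$ near each component.
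\end{proof}

\subsection{Averaging}

\begin{proposition}\label{prop_global}
Assume that all half-trajectories contained in some neighborhood of $L$ wind. Let $\eta$ be adapted, and let $Y$, $g$, $\psi^s$ be as in~\ref{ssec_int_numbers}. The following are equivalent.
\begin{itemize}
\item[(1)] Every half-trajectory winds.
\item[(2)] $\mu\cdot y>0$ for every non-zero invariant Radon measure $\mu$ on $M\setminus L$.
\item[(3)] There is $T>0$ such that $\int_0^Tg\circ\psi^s\,ds>0$ on $M\setminus L$.
\item[(4)] There is $u\in C^\infty_c(M\setminus L)$ such that $\inf\,(\eta+du)(Y)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (3). For each $x$ there is $T(x)\geq1$ with $\int_0^{T(x)}g(\psi^s(x))\,ds>1/2$. This inequality is open in $x$, and outside a compact set it holds with $T(x)=1$. So we may take $T(x)\leq T_0$ for a constant $T_0$. Cutting a segment of duration $T$ into such pieces and a remainder, we get
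\[
\int_0^Tg\circ\psi^s\,ds\geq\frac12\Bigl(\frac T{T_0}-1\Bigr)-T_0\sup|g|.
\]
This is positive for large $T$.

(2) $\Rightarrow$ (3). If (3) fails then for each integer $T\geq1$ there is a segment $\psi^{[0,T]}(x_T)$ whose normalized time measure $\nu_T$ satisfies $\int g\,d\nu_T\leq0$. A subsequence converges vaguely to a $\psi^s$-invariant measure $\nu$ on $M\setminus L$ of mass at most $1$. Since $g-1$ has compact support, $\int(g-1)\,d\nu\leq-1$. Therefore
\begin{equation}\label{bad_measure}
\nu\neq0,\qquad\int g\,d\nu\leq0 .
\end{equation}
Then $\mu=\nu/w$ is a non-zero $\phi^t$-invariant Radon measure with $\mu\cdot y=\int g\,d\nu\leq0$.

(3) $\Rightarrow$ (4). The function
\[
u=\int_0^T\Bigl(1-\frac sT\Bigr)(g-1)\circ\psi^s\,ds
\]
is smooth and has compact support. Integration by parts gives
\[
(\eta+du)(Y)=g+Yu=\frac1T\int_0^Tg\circ\psi^s\,ds .
\]
The right-hand side is positive, and equal to $1$ outside a compact set.

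(4) $\Rightarrow$ (1) and (2). The first holds because $Y$ is complete and $\eta+du-\beta$ has a bounded primitive. The second holds because $\int Xu\,d\mu=0$.
\end{proof}

\subsection{Proof of (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i)}\label{ssec_sufficient}

Clearly (ii) implies (a). Then Proposition~\ref{prop_local} provides an adapted form, and Proposition~\ref{prop_global} gives (b).

Now assume (iii). Apply Proposition~\ref{prop_global} to $\eta=d\pi_0$, with $\pi_0$ from Proposition~\ref{prop_local}, and set $\pi=\pi_0+u$. This map represents $y$ and satisfies $\inf Y\pi>0$. Hence $\pi^{-1}(0)$ is a properly embedded surface in $M\setminus L$, transverse to $X$ and dual to $y$. Every trajectory in $M\setminus L$ meets it at arbitrarily large positive and negative times. Near each $\gamma$ we have $\pi=\pi_0$, so there the surface consists of the interiors of the $m$ immersed annuli $\phi^{i\delta}(A)$. Adding their boundary circles we obtain a Birkhoff section $S$. This proves (i).

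If $y=y^b$ then $m=n=1$ at every component, so $S$ is embedded. It represents $b$ by the duality $H_2(M,L;\Z)\cong H^1(M\setminus L;\Z)$. The first return map permutes the components of $S\setminus\partial S$ cyclically, because $M\setminus L$ is connected. So their number divides $y$. Since $y$ takes the value $\pm1$ on a meridian, $S$ is connected.

\subsection{Proof of (i) $\Rightarrow$ (ii)}

Let $\iota:S\to M$ be a Birkhoff section dual to $y$. Consider a boundary circle of $S$, covering a component $\gamma$. Near it, a lift of $t\circ\iota$ and a boundary defining function $s$ are coordinates on $S$. We have $z\circ\iota=s\,e(t,s)$ with $e$ smooth, and $e(t,0)\neq0$ because $\iota$ is an immersion. It follows that $\iota$ lifts to a smooth map $\hat\iota:S\to D_L$. It also follows that this end of $S$ is the projection of a smooth graph $\{\theta=\vartheta(t,r)\}\subset\tilde U_\epsilon$.

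Loops in $S\setminus\partial S$ can be pushed off $S$ by the flow, so $y$ vanishes on them. Hence $\hat\iota^*\beta=dv$ for a smooth, and thus bounded, function $v$ on $S$. Let $\alpha$ be a trajectory segment from $x$ to $x'$, where $x$ and $x'$ lie in the same component of $S\setminus\partial S$. Suppose that $\alpha$ hits $S$ exactly $j+1$ times. Closing it up inside $S\setminus\partial S$ gives a loop on which $y$ takes the value $j$. Thus
\[
\int_\alpha\beta=j+v(x')-v(x).
\]
Every half-trajectory hits some component of $S$ infinitely often, and therefore winds.

Now let $\gamma$ be flat, and consider the graph above. The circle $\{r=\epsilon\}$ in this end of $S$ is a simple essential loop in the torus $\{r=\epsilon\}$, and $y$ vanishes on it. So it corresponds to the deck transformation $\sigma^{\pm1}$, and the graph is $\sigma$-invariant. By transversality, $X$ crosses the graph in one fixed direction where $r>0$. A trajectory starting on the arc $c=\{\theta=\vartheta(0,r)\}$ with small $r>0$ is therefore strictly on that side of the graph at time $n$. This says that $F$ raises or lowers $c$. By Lemma~\ref{lemma_arcs}~(2), $\gamma$ has a free arc. The proof of Theorem~\ref{thm_main} is complete.

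\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor_analytic}]
It suffices to show that a real-analytic flow whose half-trajectories all wind has no flat component. At a flat component analyticity gives $f^n=\id$ near $0$, hence $F=\id$ near $r=0$. The nearby trajectories are then closed and $y$ vanishes on them, so they do not wind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_compare}]
Assertion (1) follows from Theorem~\ref{thm_main} and Corollary~\ref{cor_positive}.

For (2), assume (a) and that $\mu\cdot y>0$ on $\Pp_\phi(M\setminus L)$. No rotation number is negative, by Corollary~\ref{cor_positive}. Choose an adapted form that equals $m\,dH$, with $H$ as in~\eqref{def_H}, near every component with $\rho^y(\gamma)>0$. Near those components $w$ is bounded away from zero.

Suppose that (b) fails. Then so does (3) in Proposition~\ref{prop_global}, and we get a finite $\psi^s$-invariant measure $\nu$ satisfying~\eqref{bad_measure}. By ergodic decomposition we may take $\nu$ ergodic. Since $g=1$ on $V\setminus L$, the set $M\setminus V$ has positive measure. So $\nu$-almost every trajectory visits $M\setminus V$ at arbitrarily large positive and negative times. Consequently $\nu$ gives no mass to a small neighborhood of any component that is stable in one time direction. Hence $1/w$ is essentially bounded, and $\mu=\nu/w$ is a non-zero finite invariant measure with $\mu\cdot y\leq0$. This is a contradiction.

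As for the last assertion, under its hypothesis (i) implies~\eqref{hry_conditions} by (1) and (b). Conversely, positive rotation numbers imply (a), by~\ref{ssec_rot_numbers}, and then (2) applies.
\end{proof}

\begin{remark}\label{rmk_open_book}
An open book with binding $L$, dual to $y$, defines a smooth map $\pi:D_L\to\R/\Z$ that represents $y$ and has $\partial_\theta\pi\neq0$ on $\partial D_L$. Suppose that such a map is given only near $\partial D_L$, and that $X\pi>0$ where $r>0$. Then its germ extends to an open book whose pages are Birkhoff sections if, and only if, every half-trajectory winds. Necessity follows from Theorem~\ref{thm_main}. For sufficiency, extend the germ to any smooth $\pi_0:D_L\to\R/\Z$ representing $y$. Then $d\pi_0$ is adapted, and Proposition~\ref{prop_global} corrects $\pi_0$ by a function with compact support in $M\setminus L$.
\end{remark}

\section{Proof of Theorem~\ref{thm_examples}}

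Write $z=x_1+ix_2=re^{i\theta}$, so that $y=[d\theta/2\pi]$. All our vector fields have the form $X=\partial_t+Z$. Here $Z$ is a vector field on $S^2$ that vanishes at $0$ and $\infty$, and all its other orbits are closed and go once counterclockwise around $0$. Thus every half-trajectory winds.

\subsection{Winding is not enough}

Let
\[
Z_0=e^{-r^2-r^{-2}}\,(-4x_2\,\partial_{x_1}+x_1\,\partial_{x_2}),\qquad \Xi(r,\theta)=(r,\theta+1/r),\qquad Z_1=\Xi_*Z_0 .
\]
The map $\Xi$ extends to a homeomorphism of $S^2$ fixing $0$ and $\infty$. The derivatives of $\Xi^{\pm1}$ grow at most polynomially in $r$ and $1/r$. Hence both $Z_0$ and $Z_1$ extend smoothly to $S^2$ and vanish to infinite order at $0$ and $\infty$. The flows of $X_i=\partial_t+Z_i$ are conjugate by $\id\times\Xi$. Since $d\theta(Z_0)>0$, the annulus $\Sigma$ is a global surface of section for $X_0$.

The orbits of $Z_0$ are the ellipses $x_1^2+4x_2^2=4a^2$. Consider the quarter ellipse from $(0,a)$ to $(-2a,0)$. Along its image under $\Xi$, which is an orbit segment of $Z_1$, the angle $\theta$ changes by
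\[
\frac\pi2+\frac1{2a}-\frac1a\ \longrightarrow\ -\infty\qquad\text{as }a\to0 .
\]
By~\eqref{counting} there is no positive collar for $X_1$ at $\R/\Z\times\{0\}$. By Corollary~\ref{cor_positive} and Theorem~\ref{thm_main} there is no Birkhoff section dual to $y$. This proves (1).

\subsection{A section that is not a page}

Let
\[
E=(x_2^2-x_1^4)^2+x_1^{10},\qquad Z=(1+r^2)^{-9}\,\bigl(-\partial_{x_2}E\,\partial_{x_1}+\partial_{x_1}E\,\partial_{x_2}\bigr).
\]
Since $\nabla E$ has degree $9$, the coordinate $1/z$ shows that $Z$ extends to a real-analytic vector field on $S^2$ vanishing at $\infty$. The function $E$ is proper. Its only critical point is $0$: if $\partial_{x_2}E=0$ then $x_2=0$ or $x_2^2=x_1^4$, and then $\partial_{x_1}E$ equals $8x_1^7+10x_1^9$ or $10x_1^9$. On the positive real axis $\partial_{x_1}E>0$. So each positive level of $E$ is a closed orbit of $Z$ that crosses this axis once, transversely and upwards. Hence $\Sigma$ is a global surface of section.

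Suppose that $L$ binds an open book whose pages are global surfaces of section dual to $y$. Then there is a map $\pi$ as in Remark~\ref{rmk_open_book} with $X\pi>0$ on $M\setminus L$. Let $\Theta(r,\theta)$ be a real-valued lift of $\pi(0,r,\theta)$. It is smooth up to $r=0$, and $\partial_\theta\Theta>0$ for small $r$. Since $X\pi>0$ and $y$ vanishes on the $t$-circles, $\Theta$ increases under the time-one map of $Z$.

Fix a small $R>0$. On the half-parabola $x_2=Kx_1^2$, $x_1>0$, we have
\[
E=(K^2-1)^2x_1^8+x_1^{10}.
\]
So this curve meets the level $E=R^{10}$ in a single point $P_K$, at which $x_1\leq R$. The path $K\mapsto P_K$, $K\in[-2,2]$, is continuous and injective and crosses the real axis upwards. It is therefore an orbit segment of $Z$, traversed in the forward direction. On it $r=O(R)$.

Near $0$ we have $|Z|=O(r^3)$, so $dr(Z)$ and $d\theta(Z)$ are $O(r^2)$. Along our segment $\Theta$ thus changes by $O(R^2)$ in any time interval of length at most one, and it increases over integer times. It follows that $\Theta(P_{K})\leq\Theta(P_{K'})+O(R^2)$ whenever $K<K'$. In particular
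\[
\Theta(P_1)-\Theta(P_{-1})\leq\Theta(P_2)-\Theta(P_{-2})+O(R^2).
\]
The points $P_{\pm1}=(R,\pm R^2)$ have the same radius and angles $\pm\arctan R$. So the left-hand side is at least a positive constant times $R$. The points $P_{\pm2}$ also have the same radius, and they satisfy $x_1\leq R^{5/4}$, so their angles are $O(R^{5/4})$. The right-hand side is therefore $O(R^{5/4})$. This is absurd for small $R$, and (2) is proved.

\begin{remark}
In the last example $\rho^y=0$ and $Df(0)=\id$ at $\R/\Z\times\{0\}$. With $E=x_2^2+x_1^4$ instead, $\Sigma$ is again a global surface of section, $\rho^y=0$, and $Df(0)$ is a non-trivial Jordan block. So both unipotent types allowed by Theorem~\ref{thm_compare}~(1) occur.
\end{remark}

\end{document}
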